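\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newcommand{\bE}{\mathbb E}
\newcommand{\bI}{\mathbb I}
\newcommand{\uA}{\underline{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\allowdisplaybreaks

\title{Sharp variance bounds for power calculations\\ with propensity score weighted Cox models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sample size for a propensity score weighted Cox analysis is proportional to a variance that design-stage inputs do not determine. Yang, Liu and Li (2026) split this variance into a working variance and two remainders, which their formula omits. This paper finds the set of variances compatible with the inputs, and hence the smallest sample size that is adequate for all of them. When censoring is known, or is unknown but common to both arms, we determine this set exactly for all balancing weights, hazard ratios and event rates. Under common censoring and a mild condition on the weights, the worst case has an explicit formula for risks up to $39\%$. When censoring may differ arbitrarily between arms, we give an explicit upper bound. It is optimal up to a factor that depends on neither the weights nor the event rates, and it is attained in randomized trials in the limit of small effects. Either omitted remainder can exceed the working variance by an arbitrarily large factor.
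\end{abstract}

\section{Introduction}\label{sec:intro}

A sample size is chosen before the data exist, usually from a handful of summary quantities. Many data-generating laws share these summaries, and the variance of the planned estimator differs among them. An investigator therefore needs to know how large the variance can be given what has been specified. This paper studies that question for the marginal hazard ratio estimated by a propensity score weighted Cox model.

Existing formulas select a single plausible value of the variance. In randomized trials, \citet{schoenfeld} treats the composition of the risk set as constant, and \citet{rubinstein} assume exponential survival. In observational studies with non-censored outcomes, \citet{shook} use the design effect of \citet{kish}, which ignores the association between weights and outcomes. That association can instead be modeled \citep{spencer,liu} or estimated from pilot data \citep{hong}.

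The closest work is \citet{yang}, who prove that the weighted Cox estimator has asymptotic variance $V=\widetilde V(1+\Delta)+\epsilon$. The working variance $\widetilde V$ is a function of design inputs, $\Delta$ reflects the changing composition of the risk set, and $\epsilon$ reflects confounding. Their formula sets $\Delta=\epsilon=0$, and subsequent practical guidance accordingly asks for no confounding input with time-to-event outcomes \citep{yanglusk}. They also bound the two remainders. However, these bounds are not sharp, they depend on the censoring curves when censoring differs by arm, and the bound on $\epsilon$ requires a third moment of the weights.

This paper replaces the unknown remainders by the range of $V$ (Section~\ref{sec:range}). We find the range exactly when the censoring distributions are given, and when they are unknown but equal. For arbitrary censoring, we obtain an explicit upper bound under the assumptions of \citet{yang}, together with a lower bound on the worst case that matches it up to a constant factor. We do not determine that constant in general. The results give sample sizes for observational studies with or without a Beta model for the propensity score (Section~\ref{sec:obs}). For randomized trials, they give a sharp correction to the classical formulas in terms of the number of events lost to censoring (Section~\ref{sec:rct}).

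\section{Setup and design inputs}\label{sec:setup}

\subsection{Notation and assumptions}

We follow the setup of \citet{yang}. Each unit has covariates $X$, a binary treatment $Z$, potential event times $T(0)$ and $T(1)$, and a censoring time. Follow-up ends at $t^\dagger$. Let $e=\Pr(Z=1\mid X)$, $r_1=r=\bE[e]$ and $r_0=1-r$. We assume (A1) consistency; (A2) $\{T(0),T(1)\}\perp Z\mid X$; (A3) $0<e<1$; and (A4) the censoring time is independent of $\{T(z),X\}$ given $Z=z$.

A bounded tilting function $g>0$ defines the target population $dP^w=g(e)\,dP/\bE[g(e)]$ and the balancing weights \citep{li}
\[
w_1(e)=\frac{r_1\,g(e)}{e\,\bE[g(e)]},\qquad w_0(e)=\frac{r_0\,g(e)}{(1-e)\,\bE[g(e)]}.
\]
Inverse probability weights have $g\equiv1$. The design effects $\kappa_z=\bE^w[w_z(e)]$ are assumed finite. The potential event times have conditional densities given $X$, and have proportional hazards on $[0,t^\dagger]$ in the target population, with hazard ratio $\theta=\exp(\tau_0)$. We label the arms so that $\theta\le1$, and write $\theta_z=\theta^z$. The case $\theta=1$ represents the limit of small effects. Let $d_z>0$ be the event rate of arm $z$ standardized to the target population, and $d=r_0d_0+r_1d_1$.

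Let $V$ be the asymptotic variance of the weighted partial-likelihood estimator of $\tau_0$, with the weights treated as fixed. In the usual normal approximation, a one-sided level-$\alpha$ Wald test has power $\beta$ with
\begin{equation}\label{eq:N}
N=(z_{1-\alpha}+z_\beta)^2\,V/\tau_0^2
\end{equation}
units. All statements about power below refer to this approximation. The working variance is
\[
\widetilde V=\frac{\kappa_1}{r_1d_1}+\frac{\kappa_0}{r_0d_0}.
\]

\subsection{The variance on the cumulative hazard scale}

We measure time by the control cumulative hazard in the target population. Let $L<\infty$ be an upper bound on its value at $t^\dagger$, so that $p_z=1-\exp(-\theta_zL)$ bounds the risk under treatment $z$. On this scale $T(z)$ becomes a variable $U_z$ that is exponential with rate $\theta_z$ under $P^w$. Values beyond the end of follow-up are never observed, and we define them by an independent exponential continuation. The censoring time, truncated at $t^\dagger$, becomes $C\in[0,L]$, with $G_z(u)=\Pr(C\ge u\mid Z=z)$. Define
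\[
m_z(u)=r_z\theta_z\exp(-\theta_zu)\,G_z(u),\qquad \pi=\frac{m_1}{m_0+m_1},\qquad
h_0=\pi,\qquad h_1=1-\pi,\qquad H_z(u)=\int_0^uh_z.
\]
Thus $m_z$ is the weighted density of observed events in arm $z$, and $\int_0^Lm_z=r_zd_z$. The value of $\pi\in[0,1]$ where $m_0+m_1=0$ is immaterial. For $C\sim G_z$ independent of $U_z$, let
\[
\zeta_z=\bI(U_z\le C)\,h_z(U_z)-\theta_zH_z(U_z\wedge C),\qquad q_z(u)=\bE[\zeta_z^2\mid U_z=u].
\]

Theorem 1 and Appendix A.2 of \citet{yang} give $V=B/A^2$. Here $A$ is the limiting information and $B$ is the mean square of the weighted score residual, which equals $\pm w_z(e)\zeta_z$ in arm $z$. Conditioning on $X$ and using A2 and A4,
\begin{equation}\label{eq:V}
V=\frac{B}{A^2},\qquad A=\int_0^L\frac{m_0m_1}{m_0+m_1}\,du,\qquad B=\sum_{z}r_z\,\bE^w[w_z(e)\,q_z(U_z)].
\end{equation}
We use \eqref{eq:V} as the definition of $V$ for every pair $(G_0,G_1)$. The extremal censoring distributions below have finite support, so ending follow-up at the last support point leaves a positive fraction at risk, as the limit theory requires.

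\subsection{Design inputs}

The inputs are the law of $e$, the weighting scheme, $\theta$, the event rates and $L$. We also allow an optional sensitivity parameter $\rho\in[0,1]$, which restricts confounding by
\begin{equation}\label{eq:rho}
P^w\{T(z)\in S\mid e\}\ge(1-\rho)\,P^w\{T(z)\in S\}\qquad\text{for all Borel $S$ and $z=0,1$.}
\end{equation}
This is a contamination neighborhood of independence in the sense of \citet{huber}. The choice $\rho=1$ imposes no restriction, whereas $\rho=0$ forces $\epsilon=0$.

A law is \emph{compatible} if it satisfies the assumptions above and has the specified inputs. The \emph{range} of $V$ is the closure of its set of values over compatible laws. Substituting the upper endpoint into \eqref{eq:N} gives the smallest sample size that reaches power $\beta$ under every compatible law.

For a random variable $Y$, let $Y^*(s)=\inf\{y:\Pr(Y>y)\le s\}$ be its decreasing rearrangement. Write $w_z^*$ and $q_z^*$ for the rearrangements of $w_z(e)$ and $q_z(U_z)$ under $P^w$. The weights enter our results only through
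\[
W_z(s)=(1-\rho)\kappa_z+\rho\,w_z^*(s),\qquad \overline W_z(s)=\frac1s\int_0^sW_z.
\]
For $\rho=1$, $\overline W_z(s)$ is the mean of the largest fraction $s$ of the weights, and $\overline W_z(1)=\kappa_z$.

\section{The range of the variance}\label{sec:range}

\subsection{Given censoring distributions}

We first isolate the effect of confounding. All proofs are in Appendix A.

\begin{theorem}\label{thm:given}
For given $G_0$ and $G_1$, the range of $V$ is $[V_-,V_+]$, where
\[
V_-=\frac1{A^2}\sum_zr_z\int_0^1W_z(s)\,q_z^*(1-s)\,ds,\qquad
V_+=\frac1{A^2}\sum_zr_z\int_0^1W_z(s)\,q_z^*(s)\,ds.
\]
\end{theorem}

At $\rho=0$ both endpoints equal $\widetilde V(1+\Delta)$, so Theorem~\ref{thm:given} gives the exact range of $\epsilon$. It requires no moment beyond $\kappa_z<\infty$. Under complete follow-up, $C\equiv-\log(1-d_0)$, and the endpoints are functions of the design inputs for every event rate. The proof uses the rearrangement inequality \citep{hlp}, which also underlies the sharp variance bounds of \citet{aronow} for randomized experiments.

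\subsection{Unknown common censoring}

Suppose that $G_0=G_1=G$ is unknown, as with administrative censoring under an unknown accrual pattern. Then
\begin{equation}\label{eq:pi}
\pi(u)=\frac{y(u)}{1+y(u)},\qquad y(u)=\frac{r_1\theta}{r_0}\exp\{(1-\theta)u\},
\end{equation}
so $h_z$ and $H_z$ do not depend on $G$. Define
\begin{equation}\label{eq:k}
\omega_z(u)=W_z\{1-\exp(-\theta_zu)\},\qquad
\bar\omega_z(u)=\bE[\omega_z(U_z)\mid U_z>u],\qquad
k_z=\omega_z-\frac{2\theta_zH_z}{h_z}\,(\omega_z-\bar\omega_z).
\end{equation}
The function $k_z$ acts as a time-varying design effect when the units with the largest weights fail first. It equals $\kappa_z$ when $\rho=0$. Theorem~\ref{thm:common} optimizes over confounding and censoring jointly.

\begin{theorem}\label{thm:common}
Suppose that censoring is common to both arms and that a compatible law exists.
\begin{itemize}
\item[(i)] The range of $V$ is $[\min_GV_-,\ \max_GV_+]$, where $G$ runs over distributions on $[0,L]$ that have event rates $(d_0,d_1)$ and at most four atoms.

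\item[(ii)] Let $\rho=0$, $\theta<1$ and $2/3\le\kappa_0/\kappa_1\le3/2$. There are distributions $G^-$ and $G^+$ with event rates $(d_0,d_1)$ that are supported on sets of the form $\{0,c^-\}$ and $\{c^+,L\}$, respectively. Any such $G^-$ minimizes $V$, and any such $G^+$ maximizes it.

\item[(iii)] Let $L\le1/2$ and $c=-\log(1-d_0)$, and suppose that
\begin{equation}\label{eq:cond}
(1-\theta)L\,k_0(c)\le2k_1(c).
\end{equation}
Leave the treated event rate unspecified and require the control event rate to be at least $d_0$. Then the supremum of $V$ is the value of $V_+$ at $C\equiv c$, namely
\begin{equation}\label{eq:Vbar}
\overline V=\frac{\int_0^c\{k_0\pi+k_1(1-\pi)\}\,\pi\exp(-u)\,du}{r_0\left\{\int_0^c\pi\exp(-u)\,du\right\}^2}.
\end{equation}
\end{itemize}
\end{theorem}

Part (i) holds for all inputs and reduces the problem to a search over four times and their probabilities. In part (ii), the two event rates give two equations for the free atom and its mass. These extremal distributions are the principal representations of the Markov--Krein moment problem \citep{karlinstudden}.

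Part (iii) covers control risks up to $1-\exp(-1/2)\approx39\%$. Condition \eqref{eq:cond} can be checked from the inputs. It holds if $\theta=1$, in every randomized trial, and more generally whenever $k_0(c)\le4k_1(c)$. The proof shows that $(1-2c)\omega_z\le k_z\le\omega_z$ on $[0,c]$. Hence, with $d_1=1-(1-d_0)^\theta$,
\begin{equation}\label{eq:rare}
\overline V=\{1+o(1)\}\left\{\frac{\overline W_1(d_1)}{r_1d_1}+\frac{\overline W_0(d_0)}{r_0d_0}\right\}\qquad\text{as } d_0\to0.
\end{equation}
For rare events and $\rho=1$, the worst case thus replaces the mean weight $\kappa_z$ in $\widetilde V$ by the mean of the largest fraction $d_z$ of the weights.

\subsection{Arbitrary censoring}

Assumption A4 allows $G_0$ and $G_1$ to differ, and then $\pi$ need not be monotone or bounded away from $0$ and $1$. The inputs still bound the variance. Let $0<d_z\le p_z$, and define
\begin{equation}\label{eq:Alow}
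\ell=\max\{r_1(p_1-d_1),\ r_0(p_1/\theta-d_0)\},\qquad
\uA=\frac{r_0r_1d_0d_1}{d+\ell},\qquad s_z=\uA/r_z.
\end{equation}
With $\chi(s)=\min\{1-\log s,\ \max(1,L)\}$, put
\begin{equation}\label{eq:Vsharp}
V^\sharp=\frac1{\uA}\left[\max_zW_z(s_z)+\sum_z\int_0^1\{W_z(s_zs)-W_z(s_z)\}\,\chi(s)^2\,ds\right].
\end{equation}

\begin{theorem}\label{thm:arbitrary}
Suppose that the censoring distributions are restricted only by the event rates.
\begin{itemize}
\item[(i)] Every compatible law has $V\le V^\sharp$. The bound remains valid with $p_1$ replaced by $1$ and $\chi(s)$ by $1-\log s$, and it then does not involve $L$.
\item[(ii)] Over compatible laws,
\[
\sup V\ \asymp\ V^\sharp\ \asymp\ \frac{\overline W_0(d_0d_1)+\overline W_1(d_0d_1)}{d_0d_1},
\]
where the ratios are bounded above and below by positive constants depending only on $(r,\theta,L)$.
\item[(iii)] If $\theta=1$, $\rho=0$ and $\kappa_0=\kappa_1$, some compatible law has $V=V^\sharp$.
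\end{itemize}
\end{theorem}

The constants in part (ii) do not depend on the event rates, the law of $e$ given its mean, the weighting scheme or $\rho$. No valid bound can therefore improve on $V^\sharp$ by more than such a constant.

\section{Sample sizes for observational studies}\label{sec:obs}

\subsection{Beta propensity scores}

\citet{yang} take $e\sim\mathrm{Beta}(a,b)$, with $(a,b)$ determined by $r$ and the overlap coefficient
\[
\phi=\bE\left[\min\{e/r_1,\ (1-e)/r_0\}\right].
\]
Let $F_{a,b}$ be the Beta distribution function. For inverse probability weights,
\[
w_1^*(s)=r_1/F_{a,b}^{-1}(s),\qquad w_0^*(s)=r_0/F_{b,a}^{-1}(s),
\]
which are of orders $s^{-1/a}$ and $s^{-1/b}$ near zero. The version of $V^\sharp$ that does not involve $L$ is therefore finite whenever $a,b>1$, that is, whenever $\widetilde V$ is finite. With $\rho=1$, it gives a sufficient sample size from the same inputs and assumptions as the formula of \citet{yang}.

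The cost of this guarantee depends on what is known about censoring. Fix $a,b>1$, $\theta$, $L$ and $\rho>0$, put $\nu=\min(a,b)$, and let $d_0$ and $d_1$ be of the same order $d\to0$. The working variance is of order $d^{-1}$. By \eqref{eq:rare}, the worst case under complete follow-up is of order $d^{-1-1/\nu}$. By Theorem~\ref{thm:arbitrary}, the worst case under arbitrary censoring is of order $d^{-2-2/\nu}$. In particular, $\epsilon/\widetilde V$ is unbounded at every fixed such $(a,b)$, however good the overlap.

\subsection{General propensity score distributions}

The Beta model can be dropped if the propensity scores are known to be bounded away from $0$ and $1$, as after trimming.

\begin{proposition}\label{prop:ps}
Consider inverse probability weights and all laws of $e$ on $[\eta,1-\eta]$ with given $r$ and $\phi$, where $0<\eta<\min(r_0,r_1)$. Suppose such a law exists, and let $\xi=r_0r_1(1-\phi)$. For every $G_0$, $G_1$ and $\rho$, the value $V_+$ is maximized by the law with mass $\xi/(r_1-\eta)$ at $\eta$, mass $\xi/(r_0-\eta)$ at $1-\eta$, and the remaining mass at $r$.
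\end{proposition}

This is the extremal law of \citet{bental} for a given mean and mean absolute deviation. Evaluating the upper endpoints of Section~\ref{sec:range} at this law gives the exact worst case over propensity score distributions as well. Some restriction on the tails is necessary, because its design effects diverge as $\eta\to0$ for every $\phi<1$.

\section{Corrections to classical formulas in randomized trials}\label{sec:rct}

In a randomized trial $W_z\equiv1$ and $V=1/A=\widetilde V(1+\Delta)$, where $\widetilde V=d/(r_0r_1d_0d_1)$ is the exponential-model variance. The inequality $\Delta\ge0$ is then the inequality of \citet{milne} applied to $m_0$ and $m_1$. Under common censoring, Theorem~\ref{thm:common}(ii) gives the exact range of $\Delta$ for all allocations and event rates. The next result covers differential censoring.

\begin{proposition}\label{prop:rct}
In a randomized trial, $\Delta\le\ell/d$ for all censoring distributions. At $\theta=1$,
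\[
\max\Delta=\frac{\max_z r_z(p_z-d_z)}{d}.
\]
For every $\theta$, the supremum of $\Delta$ is unchanged if the censoring distribution of each arm is restricted to two atoms.
\end{proposition}

When $p_z$ is the risk at $t^\dagger$, the quantity $Nr_z(p_z-d_z)$ is the expected number of events that arm $z$ loses to censoring. In the limit of small effects, the largest relative error is therefore the larger of the two numbers of lost events, divided by the total number of observed events. For any $\theta<1$, with $q=r_1d_1/d$, it suffices to plan for
\[
Nd=\frac{(z_{1-\alpha}+z_\beta)^2}{q(1-q)\,\tau_0^2}\left(1+\frac{\ell}{d}\right)
\]
events. Omitting the last factor gives the formula of \citet{yang}, and further replacing $q$ by $r$ gives that of \citet{schoenfeld}.

\section{Numerical examples}\label{sec:examples}

We evaluate the formulas in three settings, all with $r=1/2$.

First, take inverse probability weights, common censoring, $\theta=1$, $\rho=1$ and $L\le1/2$, with $e\sim\mathrm{Beta}(a,a)$. Theorems~\ref{thm:given} and \ref{thm:common}(iii) give
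\[
\frac{\overline V}{\widetilde V}=\frac1{\kappa_1d}\left[\int_0^dW_1(s)\{1+\log(1-s)\}^2ds+\log^2(1-d)\int_d^1W_1(s)\,ds\right].
\]
For $a=5$ ($\phi\approx0.75$) and $d=0.099$, the ratio is about $1.9$. For $a=2$ ($\phi=0.625$) and $d=0.104$, it is about $3.3$. A study of a small effect planned with $\widetilde V$ for power $0.80$ at $\alpha=0.025$ can then have power as low as about $0.53$ and $0.34$, respectively. These extremes require the propensity score nearly to determine the event times, and the excess $\overline V/\widetilde V-1$ shrinks in proportion to $\rho$. They are consistent with the small values of $\epsilon$ that \citet{yang} found in their particular simulation models.

Second, take a trial with common censoring, $\theta=1/2$, $p_0=0.75$, $d_0=0.5$ and $d_1=0.3$. In Theorem~\ref{thm:common}(ii), $G^-$ has mass $0.9$ at $2\log(3/2)$ and $G^+$ has mass $0.8$ at $2\log(4/3)$. The exact range of $\Delta$ is from $0.32\%$ to $0.52\%$, whereas Proposition 1 of \citet{yang} gives $0\le\Delta\le4.2\%$.

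Third, take a trial with differential censoring, $\theta=1$ and $d_0=d_1=d$. The largest value of $V/\widetilde V$ is $(1+p_0/d)/2$. It equals $1.125$ if one fifth of the events are lost, equals $2$ if two thirds are lost, and diverges as $d/p_0\to0$.

\section{Discussion}\label{sec:discussion}

The bounds separate the settings in which the working variance is reliable from those in which it rests on further assumptions. It can be very accurate in a trial with common censoring. It is least protected when events are rare and the weights are dispersed, or when many events are lost and the arms lose them at different times. In such studies we suggest reporting the sample size over several values of $\rho$, together with the assumption made about censoring.

Two limitations remain. First, with both differential censoring and confounding, the exact worst case is the supremum of $V_+$ over pairs $(G_0,G_1)$, which we have evaluated only up to the constant in Theorem~\ref{thm:arbitrary}(ii). Second, sharpness refers to fixed weights. For inverse probability weights fitted by a correctly specified logistic model, estimation does not increase the variance \citep{shu}, so our sample sizes remain sufficient for $\beta\ge1/2$. For other weights, estimation can increase the variance \citep{morita}, and a separate analysis is needed.

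\appendix
\section{Technical proofs}

Expectations involving $U_z$ are under $P^w$. Since $\zeta_z$ is the difference of a term in $[0,1]$ and a term in $[0,L]$, we have $|\zeta_z|\le\max(1,L)$, and $q_z$ is bounded. We use two classical results.
\begin{itemize}
\item \emph{Rearrangement} \citep{hlp}. For nonnegative $Y_1$ and $Y_2$,
\[
\int_0^1Y_1^*(s)Y_2^*(1-s)\,ds\le\bE[Y_1Y_2]\le\int_0^1Y_1^*(s)Y_2^*(s)\,ds.
\]
\item \emph{Fenchel--Carath\'eodory} \citep{eggleston}. A point in the convex hull of a compact connected subset of $\mathbb R^j$ is a convex combination of at most $j$ of its points. Hence, for continuous $f:[0,L]\to\mathbb R^j$, the mean $\bE[f(C)]$ is reproduced by a distribution with at most $j$ atoms.
\end{itemize}
The lemmas are stated and proved in Section~\ref{app:lemmas} and do not rely on the theorems.

\subsection{Theorem 1}

\begin{proof}
\emph{Bounds.} Neither $A$ nor $q_z$ depends on the joint law of $(e,U_z)$. By \eqref{eq:rho}, this law is $(1-\rho)$ times the product of its marginals plus $\rho$ times another law with the same marginals. The first component contributes $(1-\rho)\kappa_z\int_0^1q_z^*$ to $\bE^w[w_z(e)q_z(U_z)]$. Applying the rearrangement inequality to the second gives $V_-\le V\le V_+$.

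\emph{Sharpness.} By breaking ties at random, choose uniform variables $S$ and $S'$ with $w_z(e)=w_z^*(S)$ and $q_z(U_z)=q_z^*(S')$. Divide $(0,1)$ into $n$ equal intervals and select one uniformly at random. Draw $(e,S)$ and $(U_z,S')$ independently, each conditional on its uniform variable lying in the selected interval. The resulting law of $(e,U_z)$ has the required marginals and has density at most $n$ with respect to their product. In particular, $U_z$ has a conditional density given $e$. Under this law,
\[
\bE^w[w_z(e)q_z(U_z)]=\int_0^1w_{z,n}^*\,q_z^*,
\]
where $w_{z,n}^*$ averages $w_z^*$ over each interval. The integral tends to $\int_0^1w_z^*q_z^*$, because $w_{z,n}^*\to w_z^*$ in $L^1$ and $q_z^*$ is bounded. Using $1-S'$ in place of $S'$ gives the lower bound in the limit. Mixing each law with the product law, in proportions $\rho$ and $1-\rho$, ensures \eqref{eq:rho}. Mixtures of the two constructions give all intermediate values.

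It remains to realize the laws of $(e,U_0)$ and $(e,U_1)$ in a single study. Draw $X=e$ from its specified law under $P$. Given $X$, independently draw $T(0)=U_0$ and $T(1)=U_1$ from the constructed conditional laws, and $Z\sim\mathrm{Bernoulli}(e)$. Then draw $C\sim G_Z$, independently of the other variables given $Z$. Assumptions A1--A4 hold. Under $P^w$ the event times are exponential with rates $1$ and $\theta$, so the law is compatible.
\end{proof}

\subsection{Theorem 2}

\begin{proof}
(i) Fix the joint laws of $(e,U_z)$. If $C\equiv t$, then $q_z$ equals
\begin{equation}\label{eq:qt}
q_{z,t}(u)=\{h_z(u)-\theta_zH_z(u)\}^2\,\bI(u\le t)+\theta_z^2H_z(t)^2\,\bI(u>t).
\end{equation}
Because $h_z$ does not depend on $G$, in general $q_z(u)=\bE[q_{z,C}(u)]$. The vector $(d_0,d_1,A,B)$ is thus the mean of a function of $C$. This function is continuous by dominated convergence, since $U_z$ has no atoms and $\kappa_z<\infty$. By Fenchel--Carath\'eodory, four atoms reproduce the vector, and hence $V$. Theorem~\ref{thm:given} then shows that the infimum and supremum of $V$ are those of $V_-$ and $V_+$ over four-atom distributions.

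The locations and masses that satisfy the event rate constraints form a compact set, on which $A$ is continuous and positive. If they converge, then $q_z(U_z)$ converges almost surely, so $q_z^*$ converges boundedly almost everywhere. Thus $V_\pm$ are continuous and their extrema are attained. Finally, the admissible choices of $G$ and of the two joint laws form a convex set, and $V$ is continuous along its segments. The range is therefore an interval.

(ii) The event rates are
\[
d_0=\int_0^LG\exp(-u)\,du,\qquad d_1=\frac{r_0}{r_1}\int_0^Ly\,G\exp(-u)\,du,
\]
with $y$ strictly increasing. If $d_0=p_0$, then $C\equiv L$ and there is nothing to prove. Otherwise let $c=-\log(1-d_0)$.

\emph{Existence.} For compatible $G$, each of $G-\bI_{[0,c]}$ and $d_0/p_0-G$ is first nonpositive and then nonnegative, and integrates to zero against $\exp(-u)$. Hence $d_1$ lies between the treated event rates of $\bI_{[0,c]}$ and of the constant function $d_0/p_0$. On $(0,L]$, the two families in the theorem have the forms
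\[
G^-=g^-\bI_{(0,c^-]},\qquad G^+=\bI_{(0,c^+]}+g^+\bI_{(c^+,L]}.
\]
With $g^\pm$ determined by the control event rate, each family is a continuous path joining $\bI_{[0,c]}$ and $d_0/p_0$, indexed by $c^-\in[c,L]$ or $c^+\in[0,c]$. The intermediate value theorem gives a member of each with treated event rate $d_1$.

\emph{Comparison.} Let $f=G-G^-$ or $f=G^+-G$. As $G$ is nonincreasing with values in $[0,1]$, there are $u_1\le u_2$ such that $f\le0$ on $(u_1,u_2)$ and $f\ge0$ outside $[u_1,u_2]$. Also $f\exp(-u)$ integrates to zero against $1$ and $y$. For a differentiable convex function $\varphi$, subtract its chord through $y(u_1)$ and $y(u_2)$, or its tangent if these coincide. The difference has the same sign pattern as $f$, so
\begin{equation}\label{eq:cut}
\int_0^L\varphi(y)\,f\exp(-u)\,du\ge0.
\end{equation}
This is the cut criterion of \citet{karlinnovikoff}.

Write $\kappa(\pi)=\kappa_0\pi+\kappa_1(1-\pi)$. By Lemma~\ref{lem:moment} and $(1-\pi)m_1=\pi m_0$,
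\[
A=r_0\int_0^L\pi\,G\exp(-u)\,du,\qquad B=r_0\int_0^L\kappa(\pi)\,\pi\,G\exp(-u)\,du.
\]
At any point of the segment from $G^-$ to $G$, or from $G$ to $G^+$, the derivative of $B/A^2$ in the direction $f$ is $r_0A^{-2}$ times the integral in \eqref{eq:cut}, with
\[
\varphi=\kappa(\pi)\pi-2K\pi,\qquad K=B/A\ge\min_z\kappa_z.
\]
Using $d\pi/dy=(1-\pi)^2$,
\[
\frac{d^2\varphi}{dy^2}=2(1-\pi)^3\{\kappa_0+\kappa_1+2K-3\kappa(\pi)\}
\ge2(1-\pi)^3\left(3\min_z\kappa_z-2\max_z\kappa_z\right)\ge0.
\]
Thus $V$ is nondecreasing along both segments.

(iii) \emph{The worst confounding.} By Lemma~\ref{lem:short}, each function \eqref{eq:qt} is nonincreasing in $u$. Hence $q_z$ is nonincreasing for every $G$, and $\int_0^1W_zq_z^*=\bE[\omega_z(U_z)q_z(U_z)]$. Theorem~\ref{thm:given} and Lemma~\ref{lem:moment} give $V_+=B_G/A_G^2$, where
\[
A_G=r_0\int_0^L\pi\,G\exp(-u)\,du,\qquad B_G=r_0\int_0^L\{k_0\pi+k_1(1-\pi)\}\,\pi\,G\exp(-u)\,du.
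\]
Write $A_c$ and $B_c$ for the values at $G=\bI_{[0,c]}$, so that $B_c/A_c^2=\overline V$.

Put $\gamma_z=2\theta_zH_z/h_z$, so that $k_z=(1-\gamma_z)\omega_z+\gamma_z\bar\omega_z$. The functions $\omega_z\ge\bar\omega_z\ge0$ are nonincreasing. By Lemma~\ref{lem:short}, $\gamma_z$ is nondecreasing and $0\le\gamma_z(u)\le2u\le1$. Therefore $k_z$ is nonincreasing and $(1-2u)\omega_z\le k_z\le\omega_z$.

\emph{The worst censoring.} Let $K=B_c/A_c$ and $\hat k_z=k_z(c)$. Let $\bar\pi$ be the average of $\pi$ over $[0,c]$ with weight $\pi\exp(-u)$. Since $k_z\ge\hat k_z$ on $[0,c]$,
\begin{equation}\label{eq:K}
K\ge\hat k_0\bar\pi+\hat k_1(1-\bar\pi).
\end{equation}
The quadratic $\psi(x)=\hat k_0x^2+\hat k_1x(1-x)-2Kx$ therefore satisfies
\[
\psi'(x)\le2(\hat k_0-\hat k_1)(x-\bar\pi)-\hat k_1.
\]
Since $\pi'=(1-\theta)\pi(1-\pi)$, every $x\in[\pi(0),\pi(L)]$ has $|x-\bar\pi|\le(1-\theta)L/4\le1/8$. If $\hat k_0\le\hat k_1$, this gives $\psi'(x)\le-3\hat k_1/4$. Otherwise $\psi'(x)\le(1-\theta)L\hat k_0/2-\hat k_1\le0$ by \eqref{eq:cond}. So $\psi\{\pi(u)\}$ is nonincreasing on $[0,L]$. Moreover, $(\log\pi)'\le1$ and $c\le1/2$ give $\bar\pi\le\pi(c)\le2\bar\pi$. Together with \eqref{eq:K}, this implies $\psi\{\pi(c)\}\le0$.

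Now let $\Psi=k_0\pi^2+k_1\pi(1-\pi)-2K\pi$. The monotonicity of $k_z$ and of $\psi(\pi)$ shows that $\Psi(u)\ge\Psi(c)$ for $u\le c$ and $\Psi(u)\le\Psi(c)$ for $u>c$, where $\Psi(c)=\psi\{\pi(c)\}\le0$. For any $G$ with control event rate at least $d_0$,
\[
\int_0^L\Psi\,(G-\bI_{[0,c]})\exp(-u)\,du\le\Psi(c)\int_0^L(G-\bI_{[0,c]})\exp(-u)\,du\le0.
\]
That is, $B_G-2KA_G\le B_c-2KA_c=-KA_c$. Hence
\[
B_G\le K(2A_G-A_c)\le KA_G^2/A_c=\overline V A_G^2,
\]
with equality at $G=\bI_{[0,c]}$.
\end{proof}

\subsection{Theorem 3}

\begin{proof}
(i) By Lemma~\ref{lem:info}, $R=A/\uA\ge1$. Also $s_z<1$, because $\uA\le A\le r_zd_z$. The first step in the proof of Theorem~\ref{thm:given}, applied to $\zeta_z^2$ in place of $q_z(U_z)$, gives
\[
B\le\sum_zr_z\int_0^1W_z\,(\zeta_z^2)^*.
\]
By Lemma~\ref{lem:moment}, $\sum_zr_z\bE[\zeta_z^2]=A$, so $\bE[\zeta_z^2]\le Rs_z$. Lemma~\ref{lem:tail} then yields, for $0<s<1$,
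\[
|\zeta_z|^*(s_zs)\le1+\log(R/s)\le R(1-\log s).
\]
Since also $|\zeta_z|\le\max(1,L)$, we have $|\zeta_z|^*(s_zs)\le R\chi(s)$. Use $W_z\le W_z(s_z)+\{W_z-W_z(s_z)\}^+$, where the second term vanishes beyond $s_z$. As $r_zs_z=\uA$,
\[
B\le A\max_zW_z(s_z)+R^2\uA\sum_z\int_0^1\{W_z(s_zs)-W_z(s_z)\}\,\chi(s)^2\,ds.
\]
Dividing by $A^2=R^2\uA^2$ gives $V\le V^\sharp$. The argument applies with any positive lower bound on $A$ in place of $\uA$, and with any larger function in place of $\chi$. This proves the second assertion.

(ii) All implied constants depend only on $(r,\theta,L)$. Since $r_1p_1\le d+\ell\le1+1/\theta$, we have $\uA\asymp s_z\asymp d_0d_1$. The function $\overline W_z(s)$ is nonincreasing and $s\overline W_z(s)$ is nondecreasing, so $\overline W_z$ takes comparable values at comparable arguments. Hence
\[
V^\sharp\le\frac{\max(1,L)^2}{\uA}\sum_z\overline W_z(s_z)\lesssim\frac1{d_0d_1}\sum_z\overline W_z(d_0d_1).
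\]

For the reverse direction, let $t=d_0d_1/4$ and $c=-\log(1-d_0)$, so that $t<c\le\exp(L)d_0$. Take
\[
G_0=\bI_{[0,c]},\qquad G_1=\bI_{[0,t]}+x\,\bI_{(t,L]}.
\]
Because $1-\exp(-\theta t)\le d_1\le p_1$, some $x\in[0,1]$ gives treated event rate $d_1$. It satisfies $x\le d_1/p_1$. Therefore
\[
A\le\int_0^cm_1\le t+xc\lesssim d_0d_1.
\]
There is no censoring before $t$, so \eqref{eq:pi} holds on $[0,t]$. Lemma~\ref{lem:short} gives $q_z\ge h_z^2/4\gtrsim1$ there. Since $\Pr(U_z\le t)\ge\theta t/2$, Theorem~\ref{thm:given} gives
\[
\sup V\ge V_+\gtrsim\frac1{(d_0d_1)^2}\sum_z\int_0^{\theta t/2}W_z\gtrsim\frac1{d_0d_1}\sum_z\overline W_z(d_0d_1).
\]
Together with part (i), these bounds prove part (ii).

(iii) Here $V=\kappa_0/A$, $V^\sharp=\kappa_0/\uA$ and $p_0=p_1$. By symmetry, suppose that $\ell=r_0(p_1-d_0)$. Take $G_0=\bI_{[0,c]}$ with $c=-\log(1-d_0)$, and $G_1=d_1/p_1$ on $(0,L]$. The event rates are $(d_0,d_1)$, and
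\[
A=d_0\,\frac{r_0r_1d_1/p_1}{r_0+r_1d_1/p_1}=\frac{r_0r_1d_0d_1}{d+\ell}=\uA.\qedhere
\]
\end{proof}

\subsection{Lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:moment}
Let $\omega\ge0$ satisfy $\bE[\omega(U_z)]<\infty$, and let $\bar\omega(u)=\bE[\omega(U_z)\mid U_z>u]$. Then
\[
r_z\,\bE[\omega(U_z)\zeta_z^2]=\int_0^L\left\{\omega h_z^2-2\theta_zh_zH_z(\omega-\bar\omega)\right\}m_z\,du.
\]
In particular, $r_z\bE[\zeta_z^2]=\int_0^Lh_z^2m_z$ and $\sum_zr_z\bE[\zeta_z^2]=A$.
\end{lemma}

\begin{proof}
Expanding the square,
\[
\zeta_z^2=\bI(U_z\le C)\,(h_z^2-2\theta_zh_zH_z)(U_z)+2\theta_z^2\int_0^{U_z\wedge C}h_zH_z\,du.
\]
Multiply by $r_z\omega(U_z)$ and take expectations, using Fubini's theorem and
\[
\bE[\omega(U_z)\,\bI(U_z>u,\ C\ge u)]=\bar\omega(u)\exp(-\theta_zu)\,G_z(u).
\]
The last assertion follows from $\pi^2m_0+(1-\pi)^2m_1=m_0m_1/(m_0+m_1)$.
\end{proof}

\begin{lemma}\label{lem:short}
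Let $\pi$ be given by \eqref{eq:pi}. On $[0,1/2]$, the function $\gamma_z=2\theta_zH_z/h_z$ is nondecreasing with $\gamma_z(u)\le2u$. Moreover, $h_z-\theta_zH_z$ is nonincreasing, and $h_z-\theta_zH_z\ge h_z/2\ge\theta_zH_z$.
\end{lemma}

\begin{proof}
We have $0\le(\log h_0)'\le1$ and $-(1-\theta)\le(\log h_1)'\le0$. Thus $h_z'\le\theta_zh_z$, so $h_z-\theta_zH_z$ is nonincreasing. The same bounds give $H_0/h_0\le u$ and
\[
\theta H_1/h_1\le u\,\theta\exp\{(1-\theta)u\}\le u,
\]
because $\theta\exp(1-\theta)\le1$. Hence $\gamma_z\le2u\le1$, which gives the last assertion. Finally, $(H_z/h_z)'=1-(H_z/h_z)(\log h_z)'\ge0$ for both arms.
\end{proof}

\begin{lemma}\label{lem:info}
For all $G_0$ and $G_1$ with event rates $(d_0,d_1)$, we have $A\ge\uA$.
\end{lemma}

\begin{proof}
Let $M_z(u)=\int_u^Lm_z$ and $\sigma(u)=\int_u^L\exp\{-\theta(v-u)\}\,dv$. Since $G_z$ is nonincreasing and $\theta_z\ge\theta$, we have $M_z\le m_z\sigma$. Since $m_z(v)\le r_z\theta_z\exp(-\theta v)$ for every $v$,
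\[
m_z(u)\sigma(u)-M_z(u)\le\int_u^L\{r_z\theta_z\exp(-\theta v)-m_z(v)\}\,dv\le r_z(\theta_zp_1/\theta-d_z)\le\ell.
\]
Fix $\ell'>\ell$, and put $D=M_0+M_1+\ell'$ and $m=m_0+m_1$. The two inequalities above give
\[
m_0D-M_0m=m_0(M_1+\ell')-M_0m_1\ge m_0m_1\sigma-m_0\sigma m_1=0,
\]
and likewise $m_1D-M_1m\ge0$. As $D'=-m$, almost everywhere on $\{m>0\}$ we have
\[
\frac{m_0m_1}{m}+\left(\frac{M_0M_1}{D}\right)'=\frac{(m_0D-M_0m)(m_1D-M_1m)}{mD^2}\ge0.
\]
On $\{m=0\}$, both the derivative and the integrand of $A$ vanish almost everywhere. Integration over $[0,L]$ gives
\[
A\ge\frac{M_0(0)M_1(0)}{D(0)}=\frac{r_0r_1d_0d_1}{d+\ell'}.
\]
Let $\ell'\downarrow\ell$.
\end{proof}

\begin{lemma}\label{lem:tail}
For all $G_0$, $G_1$ and $v\ge1$, we have $\Pr(|\zeta_z|>v)\le\bE[\zeta_z^2]\exp(1-v)$.
\end{lemma}

\begin{proof}
Since $-\theta_zH_z(U_z\wedge C)\le\zeta_z\le1$, the event $|\zeta_z|>v$ implies $\theta_zH_z(U_z\wedge C)>v$. We may therefore assume that $\theta_zH_z$ reaches $v$ on $[0,L]$. Let $u_1\le u_v$ be the first times at which it reaches $1$ and $v$. As $h_z\le1$, we have $\theta_z(u_v-u_1)\ge v-1$. Independence of $U_z$ and $C$ gives
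\[
\Pr(|\zeta_z|>v)\le\Pr(U_z\wedge C>u_v)\le\exp(1-v)\Pr(U_z\wedge C>u_1).
\]
Define $\zeta_z'$ as $\zeta_z$, with the same $h_z$ but with $C\wedge u_1$ in place of $C$. Then $\zeta_z'=-1$ on $\{U_z\wedge C>u_1\}$. The calculation in Lemma~\ref{lem:moment} with $\omega\equiv1$ gives
\[
\Pr(U_z\wedge C>u_1)\le\bE[(\zeta_z')^2]=r_z^{-1}\int_0^{u_1}h_z^2m_z\le\bE[\zeta_z^2].\qedhere
\]
\end{proof}

\subsection{Propositions}

\begin{proof}[Proof of Proposition~\ref{prop:ps}]
The definition of $\phi$ gives $\bE[(e-r)^+]=\bE[(r-e)^+]=\xi$. Replace each value $e<r$ by a variable on $\{\eta,r\}$ with mean $e$, and each value $e>r$ by a variable on $\{r,1-\eta\}$ with mean $e$. This produces the stated three-point law, which has the same $r$ and $\phi$.

For inverse probability weights $P^w=P$, and $\{w_z(e)-x\}^+$ is convex in $e$ for every $x$. By Jensen's inequality, the replacement cannot decrease
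\[
\int_0^sw_z^*=\min_x\left[xs+\bE\{w_z(e)-x\}^+\right],\qquad 0<s\le1.
\]
The case $s=1$ is $\kappa_z$, so the same holds for $\int_0^sW_z$. The nonnegative, nonincreasing function $q_z^*$ is a nonnegative mixture of indicators of intervals $(0,s)$. Hence $\int_0^1W_zq_z^*$ cannot decrease. Neither $A$ nor $q_z$ depends on the law of $e$ beyond $r$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rct}]
Here $V=1/A$ and $1/\uA=\widetilde V(1+\ell/d)$. The first two assertions follow from Lemma~\ref{lem:info} and Theorem~\ref{thm:arbitrary}(iii).

For the last, fix $(G_0,G_1)$ and hold the resulting functions $h_z$ fixed. In each arm, $(d_z,\int_0^Lh_z^2m_z)$ is the mean of a continuous $\mathbb R^2$-valued function of $C$. By Fenchel--Carath\'eodory, a distribution with at most two atoms reproduces it. Let $\widetilde m_z$ be the new event densities and $\widetilde A$ the new information. Then
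\[
\widetilde A=\int_0^L\min_{0\le x\le1}\{x^2\widetilde m_0+(1-x)^2\widetilde m_1\}\,du
\le\int_0^L(h_0^2\widetilde m_0+h_1^2\widetilde m_1)\,du=A.
\]
The new pair has the same event rates, and its variance is at least as large.
\end{proof}

\end{document}
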